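\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\def\Im{{\rm Im}\,}

\begin{document}

\title{{\bf Failure of the two-term Weyl law\\ for systems with constant coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
We show that the two-term Weyl formula can fail for a self-adjoint
elliptic system with constant coefficients and a local boundary
condition in a smooth convex plane domain. The billiard of the system
has an open set of periodic rays, and the eigenvalues form large
clusters. We also give two conditions under which flat walls cannot
produce such rays.

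\bigskip

MSC: 35P20, 35J56, 37C83

Key words: Weyl's law, periodic ray, branching billiard, B\'ezout matrix.
\bigskip

\section{Introduction}

The subject of this paper is the second term in the eigenvalue
asymptotics of elliptic boundary problems with constant coefficients.

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary.
Consider a self-adjoint elliptic boundary problem of order $\mu$
in $\Omega$, and let $N(\lambda)$ be the number of its eigenvalues
in $(0,\lambda^\mu]$. The two-term Weyl formula is the assertion
that, for some constants $a$ and $b$,
\begin{equation}\label{weyl}
N(\lambda)=a\lambda^2+b\lambda+o(\lambda),\qquad \lambda\to\infty.
\end{equation}

Weyl conjectured \eqref{weyl} for the Laplacian.
Ivrii \cite{Ivrii} proved it under the assumption that the periodic
billiard orbits have measure zero, and conjectured that this
assumption holds in every Euclidean domain.
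Rychlik \cite{Rychlik} verified it for period 3, and
Glutsyuk and Kudryashov \cite{GK} for period 4.
A proof for all periods in the plane has recently appeared
in \cite{Plane}.

For operators of higher order and for systems, a ray may split at the
boundary, and the billiard becomes a branching one.
Here the two-term formula is known under a similar assumption on
periodic rays. See Safarov and Vassiliev \cite{SV} for the general
theory and Capoferri, Friedlander, Levitin, and Vassiliev \cite{CFLV}
for linear elasticity. With variable coefficients the assumption can
fail together with the formula, the Laplacian on a hemisphere being
the standard example. This leaves the question whether \eqref{weyl}
holds for all problems with {\it constant} coefficients and local
boundary conditions in a Euclidean domain. To our knowledge,
no counterexample was known.

We answer this question in the negative. Let $\Omega$ be obtained
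from any convex polygon by rounding the corners. We construct
a first order self-adjoint elliptic system with constant coefficients
in $\Omega$, and a smooth local elliptic boundary condition that
depends only on the normal. For every large integer $m$, the problem
has at least $cm$ eigenvalues within distance $O(m^{-\infty})$ of
$2\pi m$, where $c>0$ (Theorem \ref{main}). Hence \eqref{weyl} fails.
It also fails for the square of the operator, which is a strongly
elliptic system of second order. For a rounded square the system
has size 32.

Our periodic rays reflect only in flat walls. For such rays,
the existence of an open periodic family is equivalent to one linear
identity among the covectors of the rays. There are two obstructions
to this identity. One is convexity of the slowness curve, which gives
all terms of the second derivative of the identity the same sign.
Sign conditions of this kind were obtained from convexity by
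Tumanov \cite{Tumanov} for outer billiards. The other appears at the
complex points at infinity, in the spirit of Glutsyuk's use of
isotropic lines \cite{Glutsyuk}. We avoid both by taking rational
quartics with a common denominator. We realize them as slowness curves
by means of B\'ezout matrices, a classical device (see
\cite{Henrion}). The same matrices provide a boundary condition under
which our rays do not split, and then a standard quasimode argument
yields the clusters.

Our boundary condition couples the components of the system.
We do not know whether there is a counterexample with the Dirichlet
condition, or in a strictly convex domain.

\section{Rays and flat walls}

Let $\sigma(\xi)$ be the symbol of the operator. It is a Hermitian
matrix of homogeneous polynomials of degree $\mu$, invertible for
real $\xi\ne0$. The {\it slowness curve} is the compact algebraic
curve
\[
\Sigma=\{\xi\in\R^2:\det(\sigma(\xi)-I)=0\}.
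\]
By Rellich's theorem, the eigenvalues of $\sigma(\cos t,\sin t)$ can
be chosen analytic in $t$. Hence $\Sigma$ is covered by analytic arcs
transversal to the radii. At a point $\xi$ of such an arc, the
{\it velocity} $V$ is the normal vector to the arc with
$\xi\cdot V=1$.

A {\it ray} is a broken line in $\bar\Omega$ whose vertices lie on
$\partial\Omega$ and whose edges are transversal to $\partial\Omega$.
Each edge carries a covector $\xi$ on an arc of $\Sigma$ and is
directed along its velocity. The covectors of two consecutive edges
differ by a normal to $\partial\Omega$ at their common vertex.
A ray is {\it periodic} if it returns to its initial point and
covector. We call it {\it flat} if all its vertices are interior
points of straight pieces of $\partial\Omega$.
Measures of sets of rays refer to the initial data in
$\partial\Omega\times\Sigma$.

Fix a flat periodic ray with vertices $y_0,y_1,\dots,y_n=y_0$.
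Let $l_k$ be the line containing the wall at $y_k$, and let $v_k$ be
a direction vector of $l_k$. The edges are
\[
w_k=y_k-y_{k-1}=t_kV_k,\qquad t_k>0.
\]
By transversality, $\xi\cdot v_k$ is a local coordinate on the two
arcs of $\Sigma$ used at $y_k$. Hence the covectors of the nearby rays
are analytic functions $\xi_k(z)$ of one parameter, with $z=0$ for the
given ray, and
\begin{equation}\label{snell}
\xi_k(z)\cdot v_k=\xi_{k+1}(z)\cdot v_k,\qquad
\xi_k'(z)\cdot v_k\ne0.
\end{equation}
Here $\xi_{n+1}(z)$ lies on the same arc as $\xi_1(z)$.
A nearby ray is determined by $z$ and its initial point $x_0\in l_0$.
We put
\[
\theta_0=0,\qquad \theta_k(z)=\sum_{j=1}^k\xi_j(z)\cdot w_j,\qquad
\Theta=\theta_n.
\]
Note that $\Theta(0)=\sum t_k>0$. We also introduce the phases
\begin{equation}\label{phase}
\phi_k(x,z)=\xi_k(z)\cdot(x-y_{k-1})+\theta_{k-1}(z)
=\xi_k(z)\cdot(x-y_k)+\theta_k(z).
\end{equation}
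By \eqref{snell}, we have $\phi_k=\phi_{k+1}$ on $l_k$ for $k<n$.
If $\xi_{n+1}\equiv\xi_1$, then also $\phi_n=\phi_1+\Theta$ on $l_0$.

\begin{prop}\label{criterion}
All nearby rays close up after $n$ reflections if and only if
$\xi_{n+1}\equiv\xi_1$ and $\Theta$ is constant.
Otherwise, those that close up form a set of measure zero.
\end{prop}
\begin{proof}
If $\xi_{n+1}\not\equiv\xi_1$, then the covector returns only for
isolated values of $z$. Suppose $\xi_{n+1}\equiv\xi_1$, and consider
a ray with parameter $z$ and vertices $x_k$.
Since $\xi_k'(z)$ is orthogonal to the velocity, $\partial_z\phi_k$
is constant along the $k$-th edge.
Since $\phi_k=\phi_{k+1}$ on $l_k$ for all $z$, this constant
does not depend on $k$. Comparing its values at $x_0$ and $x_n$, we get
\[
\xi_1'(z)\cdot(x_0-x_n)=\Theta'(z).
\]
The vector $x_0-x_n$ is parallel to $v_0$, and $\xi_1'\cdot v_0\ne0$.
Hence the ray closes up exactly when $\Theta'(z)=0$.
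It remains to use the analyticity of $\Theta$.
\end{proof}

Countably many such local families cover all flat periodic rays.
Thus, if the flat periodic rays do not have measure zero, then
one of these families has $\xi_{n+1}\equiv\xi_1$ and
$\Theta\equiv{\rm const}>0$.

\section{Convexity and asymptotes}

We show that this cannot happen for the familiar operators.
We call $\Sigma$ {\it convex} if $\xi''\cdot V\le0$ on each of its
parametrized arcs.

\begin{prop}\label{convex}
If $\Sigma$ is convex, then the flat periodic rays have measure zero.
\end{prop}
\begin{proof}
Suppose there is a family with constant $\Theta$.
A compact algebraic curve contains no segments. Hence we can choose
the base ray in this family so that $\xi_k''(0)\cdot V_k<0$ for
all $k$. Then
\[
0=\Theta''(0)=\sum t_k\,\xi_k''(0)\cdot V_k<0,
\]
a contradiction.
\end{proof}

This covers isotropic elasticity and all direct sums of first order
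$2\times2$ systems, whose slowness curves are unions of ellipses.

Now consider the complex curve $\det(\sigma(\xi)-I)=0$ in $\C^2$.
Its points at infinity are the zeros of $\det\sigma$, so they are not
real. We say that {\it its asymptotes pass through the origin} if on
every branch at infinity we have $\xi=s\,e+o(1)$, where $e\in\C^2$ is
fixed and $s\to\infty$.

\begin{prop}\label{asymptotes}
If the asymptotes pass through the origin, then the flat periodic
rays have measure zero.
\end{prop}
\begin{proof}
Suppose there is a family with $\xi_{n+1}\equiv\xi_1$ and
$\Theta\equiv{\rm const}>0$.
The points $(\xi_1(z),\dots,\xi_n(z))$ lie on an irreducible complex
algebraic curve, on which \eqref{snell} holds as a system of linear
equations and $\Theta$ has the same constant value.
Take a branch of this curve at infinity.
If $\xi_k\to\infty$, then $\xi_k\cdot v_k\to\infty$, because the limit
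direction of $\xi_k$ is not real. Then $\xi_{k+1}\to\infty$ as well.
Hence $\xi_k=s_ke_k+o(1)$ for all $k$, and \eqref{snell} yields
$s_{k+1}=c_ks_k+o(1)$ with constants $c_k$.
Therefore $\Theta=Cs_1+o(1)$ for a constant $C$.
Since $\Theta$ is constant and $s_1\to\infty$, we get $\Theta=0$,
a contradiction.
\end{proof}

The hypothesis holds for every scalar symbol. Indeed, $\sigma$ is then
a product of linear forms, not all proportional, and as
$\xi\to\infty$ on the curve $\sigma=1$, one of them must tend to zero.
It also holds for a second order system if $\det\sigma$ has no
multiple factors, because
$\det(\sigma-I)-\det\sigma$ has degree at most $\deg\det\sigma-2$.

\section{Eight polynomials}

Let $f,g$ be real polynomials of degree at most 4, and put
$e(z)=(1,z,z^2,z^3)^T$. The {\it B\'ezout matrix} $B(f,g)$ is the real
symmetric $4\times4$ matrix defined by
\[
e(z)^TB(f,g)e(w)=\frac{f(z)g(w)-g(z)f(w)}{z-w}.
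\]
For $w=z$ the right side equals $f'g-fg'$.
The matrix $B(f,g)$ is bilinear and alternating in $f$ and $g$.

\begin{lemma}\label{identity}
For any three such polynomials,
\[
\big(f(z)B(g,h)+g(z)B(h,f)+h(z)B(f,g)\big)e(z)=0.
\]
\end{lemma}
\begin{proof}
Multiply on the left by $(z-w)e(w)^T$. We obtain the determinant with
the rows $(f,g,h)(z)$, $(f,g,h)(z)$, and $(f,g,h)(w)$.
It vanishes for all $w$.
\end{proof}

For $q>0$ we put $G_q(z)=z-z^3/q$.

\begin{lemma}\label{positive}
Let $P$ be a quartic with positive leading coefficient such that
$P(0)>0$ and $P(\pm\sqrt q)<0$. Then $B(G_q,P)$ is positive definite.
\end{lemma}
\begin{proof}
Use the basis $e(0)$, $e(\sqrt q)$, $e(-\sqrt q)$, $(0,0,0,1)^T$.
If $z$ is a root of $G_q$, then
\[
e(z)^TB(G_q,P)e(w)=P(z)\,\frac{G_q(w)}{w-z}.
\]
This polynomial in $w$ has degree at most 2 and vanishes at the other
two roots. Hence the form is diagonal in our basis. Its diagonal entries are
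$P(0)$, $-2P(\sqrt q)$, $-2P(-\sqrt q)$, and the leading coefficient
of $P$ divided by $q$.
\end{proof}

We define a sequence $P_k$ of period 8 by
\begin{align*}
P_1=P_3&=G_2, & P_2&=9(z^2-1)(z^2-3)-G_2,\\
P_5=P_7&=G_5, & P_6&=9(z^2-4)(z^2-6)-G_5,\\
& & P_4=P_8&=(z^2-1)(z^2-6)-\tfrac12(G_2+G_5).
\end{align*}
We put $\epsilon_k=(-1)^{k+1}$.

\begin{prop}\label{eight}
The polynomials $P_k$ have the following properties.
\begin{itemize}
\item[(a)] $\epsilon_kB(P_k,P_{k-1})$ is positive definite.
\item[(b)] $P_k'(0)=\epsilon_k$ and $P_{k-1}(0)+P_k(0)>0$.
\item[(c)] $P_1+\dots+P_8=5\big((2z^2-7)^2+2\big)$.
\end{itemize}
\end{prop}
\begin{proof}
Part (b) is immediate. In the sum (c) the odd parts cancel, and the
even parts add up to $20z^4-140z^2+255$.
Part (a) says that $B(P_j,P_{j\pm1})$ is positive definite for odd $j$.
The pairs in question are $(G_2,P_2)$, $(G_2,P_4)$, $(G_5,P_4)$, and
$(G_5,P_6)$. We have
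\[
P_2(\pm\sqrt2)=P_6(\pm\sqrt5)=-9,\qquad
P_4(\pm\sqrt2)=-4\mp\tfrac{3\sqrt2}{10},\qquad
P_4(\pm\sqrt5)=-4\pm\tfrac{3\sqrt5}{4}.
\]
All these numbers are negative, so Lemma \ref{positive} applies.
\end{proof}

The point is that any two neighbors in the sequence have real
interlacing roots, while the sum of the whole sequence has no real
roots.

\section{The operator}

Let $\Pi$ be a convex polygon with $p\ge3$ sides. Let $v_k$ be its
side vectors, in counterclockwise order, and let $y_k$ be the midpoints
of the sides. We extend both sequences periodically.
From now on, $\Omega\subset\Pi$ is any convex domain with $C^\infty$
boundary that coincides with $\Pi$ near each $y_k$.

Let $n$ be the least common multiple of 8 and $p$, and let
$k\in\Z/n\Z$. We put
\[
S=\sum_{k=1}^nP_k,\qquad f_k=P_k/S,\qquad
\delta_k=\det(v_{k-1},v_k)>0.
\]
By Proposition \ref{eight}(c), $S$ is an even quartic, positive
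on $\R$, with four simple nonreal roots.
We define the rational curves $\xi_k(z)$ by
\begin{equation}\label{xi}
\xi_k(z)\cdot v_{k-1}=f_{k-1}(z),\qquad \xi_k(z)\cdot v_k=f_k(z).
\end{equation}
We introduce the real symmetric $4\times4$ matrices
\begin{align*}
M_k&=\frac{\epsilon_k}{\delta_k}B(P_k,P_{k-1}),\\
A_k(\xi)&=\frac{\epsilon_k}{\delta_k}
\big((\xi\cdot v_{k-1})B(P_k,S)-(\xi\cdot v_k)B(P_{k-1},S)\big).
\end{align*}
The matrix $M_k$ is positive definite, and $A_k(\xi)$ is linear
in $\xi$. Lemma \ref{identity} for the triple $P_{k-1},P_k,S$ gives
\begin{equation}\label{plane-wave}
A_k(\xi_k(z))e(z)=M_ke(z).
\end{equation}

Let $M=\bigoplus M_k$ and $A(\xi)=\bigoplus A_k(\xi)$. Our operator is
\[
\D=M^{-1}A(-i\nabla).
\]
It acts on functions $u=(u_1,\dots,u_n)$ with $u_k\in\C^4$, and the
inner product is $\int_\Omega \tilde u^*Mu$.
The substitution $u\mapsto M^{1/2}u$ brings it to the standard form
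with the real symmetric symbol $\sigma(\xi)=M^{-1/2}A(\xi)M^{-1/2}$.

Let $E_k^+\subset\C^4$ be the span of the vectors $e(\zeta)$, where
$\zeta$ runs over the two roots of $S$ with $\epsilon_k\Im\zeta>0$.
Let $E_k^-$ be the span of $e(\zeta)$ for the other two roots. Then
\begin{equation}\label{swap}
\C^4=E_k^+\oplus E_k^-,\qquad E_{k+1}^\pm=E_k^\mp.
\end{equation}
We put $E^\pm=\bigoplus E_k^\pm\subset\C^{4n}$.

\begin{prop}\label{elliptic}
The operator $\D$ is elliptic. For real $\xi$, the Hermitian form
$A(\xi)$ vanishes on $E^+$ and on $E^-$.
Let $(\nu,\tau)$ be a positive orthonormal basis of $\R^2$ and
let $\eta\in\R\setminus\{0\}$. The solutions of $\D u=0$ of the form
$e^{i\eta\,\tau\cdot x}U(\nu\cdot x)$ that decay as
$\nu\cdot x\to-\infty$ are those with $U(0)\in E^+$ if $\eta>0$,
and those with $U(0)\in E^-$ if $\eta<0$.
\end{prop}
\begin{proof}
Let $\zeta,\zeta'$ be roots of $S$. Then
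$e(\zeta')^TB(P,S)e(\zeta)$ equals 0 if $\zeta'\ne\zeta$, and equals
$-P(\zeta)S'(\zeta)$ if $\zeta'=\zeta$.
Hence the bilinear form $A_k(\xi)$ is diagonal in the basis
$e(\zeta)$. Its diagonal entries are
\[
q_\zeta(\xi)=c_\zeta\big((\xi\cdot v_{k-1})P_k(\zeta)
-(\xi\cdot v_k)P_{k-1}(\zeta)\big),\qquad c_\zeta\ne0.
\]
The Hermitian form $A_k(\xi)$ therefore pairs $e(\zeta)$ only with
$e(\bar\zeta)$, so it vanishes on $E_k^\pm$.

By Proposition \ref{eight}(a),
\[
0<\epsilon_k\,e(\zeta)^*B(P_k,P_{k-1})e(\zeta)
=\epsilon_k\,\frac{\Im\big(P_k(\zeta)\overline{P_{k-1}(\zeta)}\big)}
{\Im\zeta}.
\]
Since $\delta_k>0$, it follows that $q_\zeta:\R^2\to\C$ is a real
linear isomorphism, which preserves orientation exactly when
$\epsilon_k\Im\zeta>0$. In particular, $A(\xi)$ is invertible for real
$\xi\ne0$.

In the $k$-th block, the solutions of the given form are spanned by
\[
e^{i(\eta\tau+\rho\nu)\cdot x}e(\zeta),\qquad
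\rho=-\eta\,q_\zeta(\tau)/q_\zeta(\nu).
\]
Such a solution decays when $\Im\rho<0$, that is, when
$\eta\,\epsilon_k\Im\zeta>0$.
\end{proof}

\begin{prop}\label{open-set}
The billiard of $\D$ in $\Omega$ has an open set of periodic rays.
For this family $\Theta\equiv1$, and $\theta_k'(0)=0$ for all $k$.
\end{prop}
\begin{proof}
By \eqref{plane-wave}, the curves $\xi_k(z)$ lie on $\Sigma$.
By Proposition \ref{eight}(b) and $S'(0)=0$, we have
$f_k'(0)=\epsilon_k/S(0)\ne0$. Thus \eqref{xi} implies \eqref{snell},
and $\xi_{n+1}=\xi_1$.
Since $w_k=y_k-y_{k-1}=(v_{k-1}+v_k)/2$, we have
\[
\xi_k(z)\cdot w_k=\tfrac12\big(f_{k-1}(z)+f_k(z)\big).
\]
At $z=0$ this function is positive and has zero derivative.
Hence $w_k$ is a positive multiple of the velocity at $\xi_k(0)$, and
$\theta_k'(0)=0$. So $y_0,\dots,y_n$ is a flat periodic ray.
Finally $\Theta=\sum f_k\equiv1$, and Proposition \ref{criterion}
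applies.
\end{proof}

\section{The boundary condition}

Let $\nu$ denote the outer unit normal. We use boundary conditions of
the form
\begin{equation}\label{bc}
u(x)\in W(\nu(x)),\qquad x\in\partial\Omega,
\end{equation}
where $W(\nu)\subset\C^{4n}$ is a smooth family of subspaces of
dimension $2n$. We call a subspace $W$ of dimension $2n$
{\it admissible} for $\nu$ if the Hermitian form $A(\nu)$ vanishes
on $W$, and $W\cap E^+=W\cap E^-=0$.
By Green's formula, the first requirement makes the problem formally
self-adjoint. By Proposition \ref{elliptic}, the second is the
Shapiro--Lopatinski condition.

We use the following standard fact. If every $W(\nu)$ is admissible,
then $\D$, defined on the functions $u\in H^1(\Omega)$ satisfying
\eqref{bc}, is self-adjoint and has compact resolvent.
See Prokhorova \cite{Prokhorova}, where admissible subspaces are also
described by Hermitian forms as in the next proof.

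Let $\nu_j$ be the outer unit normal to the $j$-th side of $\Pi$.

\begin{prop}\label{boundary}
There is a smooth family of admissible subspaces $W(\nu)$, $|\nu|=1$,
such that for every $j$ the space $W(\nu_j)$ contains each vector $u$
with
\begin{equation}\label{coupling}
u_k=u_{k+1}\ \text{ for } k\equiv j,\qquad
u_k=0\ \text{ for } k\not\equiv j,\ j+1 \pmod p.
\end{equation}
\end{prop}
\begin{proof}
A subspace of dimension $2n$ transversal to $E^+$ and $E^-$ is the
graph of an isomorphism $T:E^+\to E^-$. The form $A(\nu)$ vanishes on
$E^\pm$ and gives a nondegenerate pairing between them.
It vanishes on the graph of $T$ if and only if the form
\[
h(u,\tilde u)=i\,\tilde u^*A(\nu)Tu,\qquad u,\tilde u\in E^+,
\]
is Hermitian. Thus, for each $\nu$, the admissible subspaces
correspond to the nondegenerate Hermitian forms $h$ on the fixed
space $E^+$. The correspondence is smooth in $(\nu,h)$.

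Fix $j$, and let $k\equiv j\pmod p$. The vector $n_j=|v_j|\nu_j$
satisfies
\[
n_j\cdot v_{k-1}=\delta_k,\qquad n_j\cdot v_k=0,\qquad
n_j\cdot v_{k+1}=-\delta_{k+1}.
\]
Therefore
\[
A_k(n_j)=\epsilon_kB(P_k,S)=-A_{k+1}(n_j).
\]
Hence $A_k(\nu_j)\oplus A_{k+1}(\nu_j)$ vanishes on the diagonal
$\{u_k=u_{k+1}\}\subset\C^4\oplus\C^4$.
By \eqref{swap}, the diagonal is the graph of the isomorphism
\[
T:E_k^+\oplus E_{k+1}^+\to E_k^-\oplus E_{k+1}^-,\qquad
T(u_k,u_{k+1})=(u_{k+1},u_k).
\]
The corresponding form $h$ is nondegenerate and vanishes on
$E_k^+\oplus0$, so it has signature $(2,2)$.

The pairs $\{k,k+1\}$ with $k\equiv j$ are disjoint. On the space
$E_l^+$ of each remaining block we take any form of signature $(1,1)$.
The direct sum of all these forms is a form $h_j$ on $E^+$ of signature
$(n,n)$, whose subspace contains the vectors \eqref{coupling}.
The Hermitian forms of a given signature make up a connected open set.
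Hence there is a smooth family $h(\nu)$ of such forms with
$h(\nu_j)=h_j$ for $j=1,\dots,p$.
\end{proof}

\section{Clusters of eigenvalues}

From now on $\D$ denotes the self-adjoint operator with the boundary
condition given by Proposition \ref{boundary}.

\begin{thm}\label{main}
There is $c>0$ with the following property. For every $s>0$ and all
sufficiently large integers $m$, the operator $\D$ has at least $cm$
eigenvalues, counted with multiplicity, in the interval
$(2\pi m-m^{-s},\,2\pi m+m^{-s})$.
\end{thm}
\begin{proof}
Put $\lambda=2\pi m$. Let $\phi_k$ be the phases \eqref{phase} of the
family in Proposition \ref{open-set}. For $g\in C_0^\infty(\R)$ we put
\[
u_k(x)=\int g(z)\,e^{i\lambda\phi_k(x,z)}e(z)\,dz,\qquad
1\le k\le n.
\]
By \eqref{plane-wave},
\begin{equation}\label{exact}
A_k(-i\nabla)u_k=\lambda M_ku_k\quad\text{in }\R^2.
\end{equation}
We have $u_k=u_{k+1}$ on the line $l_k$. For $k<n$ this holds because
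$\phi_k=\phi_{k+1}$ there. For $k=n$, with $u_{n+1}=u_1$, it holds
because $\phi_n=\phi_1+1$ on $l_0$ and $\lambda\in2\pi\Z$.

We cut off these solutions. For each side of $\Pi$, choose
$\beta_j\in C^\infty(\partial\Omega)$ equal to 1 near $y_j$ and
supported in the straight piece of $\partial\Omega$ around $y_j$,
so that the $p$ supports are disjoint.
Choose $\chi_k\in C^\infty(\bar\Omega)$ equal to 1 near the edge
$[y_{k-1},y_k]$ and equal to $\beta_{k-1}+\beta_k$ on
$\partial\Omega$. Put
\[
U_g=(\chi_1u_1,\dots,\chi_nu_n).
\]
On the support of $\beta_j$ the vector $U_g$ satisfies
\eqref{coupling}, and on the rest of $\partial\Omega$ it vanishes.
Hence $U_g$ belongs to the domain of $\D$.

Let $\rho>0$ be small. Fix $\gamma\in C_0^\infty(-2\rho,2\rho)$ equal
to 1 on $[-\rho,\rho]$, and then let $\kappa>0$ be so small that
$\kappa/\rho$ is small. These choices will not depend on $m$.
We consider the functions
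\[
g=\sum_{|l|\le\kappa\lambda}a_lg_l,\qquad
g_l(z)=\gamma(z)e^{i\pi lz/\rho},\qquad |a|^2=\sum|a_l|^2.
\]
For $g=g_l$, the total phase in the integral for $u_k$ is
$\lambda\psi$, where
\[
\psi=\phi_k(x,z)+\frac{\pi l}{\rho\lambda}z,\qquad
\Big|\frac{\pi l}{\rho\lambda}\Big|\le\frac{\pi\kappa}{\rho}.
\]

We first bound $(\D-\lambda)U_g$ from above. By \eqref{exact}, its
$k$-th component is $M_k^{-1}A_k(-i\nabla\chi_k)u_k$.
By Proposition \ref{open-set},
\[
\partial_z\phi_k(x,0)=\xi_k'(0)\cdot(x-y_{k-1}).
\]
This vanishes only on the line through $y_{k-1}$ and $y_k$, which
meets $\bar\Omega$ only in the edge $[y_{k-1},y_k]$.
Hence it does not vanish on the compact set ${\rm supp}\,\nabla\chi_k$.
If $\rho$ and $\kappa/\rho$ are small, then $|\partial_z\psi|$ is
bounded below on this set for $|z|\le2\rho$, uniformly in $l$
and $\lambda$. Integration by parts shows that $u_k$ is
$O(\lambda^{-\infty})$ there for $g=g_l$, uniformly in $l$.
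There are $O(\lambda)$ values of $l$, so for every $K$ we obtain
\begin{equation}\label{upper}
\|(\D-\lambda)U_g\|\le C_K\lambda^{-K}|a|.
\end{equation}

We now bound $U_g$ from below. Use the coordinates
$x=y_0+tv_0+rw_1$, in which
\[
\phi_1=tf_0(z)+r\theta_1(z).
\]
Choose $t_0>0$ so that the parallelogram $|t|\le t_0$,
$1/3\le r\le2/3$, lies in $\Omega$ and $\chi_1=1$ on it.
Let $F(t,r)$ be the first component of $u_1$, that is,
\[
F(t,r)=\int g(z)\,e^{i\lambda r\theta_1(z)}e^{i\lambda tf_0(z)}\,dz.
\]
For small $\rho$, the derivative $f_0'$ does not vanish on
$[-2\rho,2\rho]$. By Plancherel's formula in the variable $f_0(z)$,
\[
\int_\R|F(t,r)|^2\,dt
=\frac{2\pi}{\lambda}\int\frac{|g(z)|^2}{|f_0'(z)|}\,dz
\ge c_1\lambda^{-1}|a|^2.
\]
In the last step we used the orthogonality of the $g_l$ on
$[-\rho,\rho]$. Since $\theta_1'(0)=0$, for small $\rho$ and
$\kappa/\rho$ we have $|\partial_z\psi|\ge c_2|t|$ whenever
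$|t|\ge t_0$, $0\le r\le1$, and $|z|\le2\rho$.
Integrating by parts again, we see that the region $|t|\ge t_0$
contributes only $O(\lambda^{-\infty})|a|^2$ to the integral of
$|F|^2$. Integration over $1/3\le r\le2/3$ now gives, for
large $\lambda$,
\begin{equation}\label{lower}
\|U_g\|^2\ge c_3\lambda^{-1}|a|^2.
\end{equation}

By \eqref{upper} and \eqref{lower}, the functions $U_g$ form
a subspace of the domain of $\D$ of dimension at least
$\kappa\lambda$, on which
\[
\|(\D-\lambda)U\|\le C_K'\lambda^{1/2-K}\|U\|.
\]
By the spectral theorem, $\D$ has at least $\kappa\lambda$ eigenvalues
within distance $C_K'\lambda^{1/2-K}$ of $\lambda$.
Since $K$ is arbitrary, the theorem follows.
\end{proof}

The operator $\D^2$ is a strongly elliptic second order system with
constant coefficients. Its boundary conditions
$u\in W(\nu)$, $\D u\in W(\nu)$ are local.

\begin{cor}
The two-term formula \eqref{weyl} fails for $\D$ and for $\D^2$,
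whatever the constants $a$ and $b$.
\end{cor}
\begin{proof}
Formula \eqref{weyl} would imply
\[
N(2\pi m+1/m)-N(2\pi m-1/m)=o(m).
\]
By Theorem \ref{main}, for both operators the left side is at least
$cm$ for large $m$.
\end{proof}

\begin{remark}
{\rm
If $\Pi$ is a quadrilateral, then $n=8$, and $\D$ consists of eight
blocks of size 4. By Proposition \ref{convex}, blocks of size 2 cannot
produce an open set of flat periodic rays. A first order elliptic block
in the plane has even size, because
$\det A_k(-\xi)$ and $\det A_k(\xi)$ must have the same sign.
So 4 is the smallest block size for which flat walls can give
such a set.
}
\end{remark}

\begin{remark}
{\rm
By Proposition \ref{asymptotes}, the construction has no analogue for
scalar operators. Our results leave open whether \eqref{weyl} holds
for all scalar operators of higher order, and for linear elasticity,
in arbitrary smooth plane domains.
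}
\end{remark}

\end{document}
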